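\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bA}{{\bf A}}

\begin{document}

\title{Exact stationary states of spin membrane particle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Likhtman's model of a particle consists of a non-linear electromagnetic
field of Kaluza-Klein type and a membrane with one degree of freedom, its
size. Three stationary states have been found numerically for a disk. In
this paper I prove that exact states exist on smooth closed membranes. Every
sphere-like surface of revolution that obeys one integral inequality, in
particular every prolate spheroid, carries infinitely many states with
bounded fields, finite observables and the size determined by the equations
of motion. Their masses behave as $C/(n^2\log n)$ with explicit $C$. On a
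generic star-shaped surface of this kind all but finitely many of them have
non-zero charge, magnetic moment and spin. I also prove that any finite list
of masses, charges, magnetic moments and spins is realized exactly on one
convex membrane. Hence the ratio $e^2/(2s)$, about $2/3$ on the disk, is not
fixed by the interaction and can equal $1/137$. The disk itself is not
covered by the proofs.
\end{abstract}

\section{Introduction}

A classical field model of a particle faces two questions: whether it has
localized solutions of finite energy, and whether it determines their
constants. In Born-Infeld electrodynamics~\cite{BI} a point charge has
finite energy, but the charge is arbitrary. Kaluza-Klein theory with the
Gauss-Bonnet term adds $(E\cdot B)^2$ to the Maxwell Lagrangian, and Kerner
showed that this alone gives no smooth static solutions of finite
energy~\cite{Ker}. Magnetostatic solutions are known to exist if gauge
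invariance is broken in the whole volume by a non-linear function of the
potentials~\cite{ABDF}.

Likhtman~\cite{L} broke gauge invariance only on a surface $S$. His
Lagrangian is
\begin{equation}
L=\frac1{8\pi}\int\Big(E^2-B^2+\frac{(E\cdot B)^2}{\beta^2}\Big)dV
-\frac1{4\pi l}\int_S(p^2-A^2)\,dS, \label{L}
\end{equation}
where $p$ and $A$ are the scalar and vector potentials, $\beta$ is a field
strength and $l$ is a length. He took $S$ to be a disk of variable radius and
found three states numerically, with $2s/e^2\approx1.5$ instead of $137$. He
also noted that the equation for the magnetic field becomes hyperbolic in
strong electric fields. His later work~\cite{L2} treats a different model,
again numerically. I know of no existence proof for (\ref{L}) with any
membrane.

In the present paper I keep the Lagrangian, the axial symmetry and the single
degree of freedom of the surface, and replace the disk by a smooth closed
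surface. Theorem~\ref{tower} gives an infinite sequence of exact states and
the asymptotics of their radii and masses. Theorem~\ref{generic} shows that
they are generically charged and spinning. Theorem~\ref{fit} shows that the
Lagrangian imposes no relation among the observables of finitely many states.

The starting point is the approximation of~\cite{L} by one electric and one
magnetic basic function, which I make exact by Lyapunov-Schmidt reduction.
That mixed solutions appear between two close eigenvalues is an idea of
Bauer, Keller and Reiss~\cite{BKR}. What makes it work here is a balance of
two effects. On a smooth surface the $n$-th electric and magnetic threshold
radii differ only by $O(1/n)$, and focusing at the poles strengthens the
non-linearity by a factor $\log n$. The resulting small parameter is
$1/\log n$, however far the surface is from a sphere.

\section{Lagrangian in dilated coordinates}

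Let $\Sigma$ be a smooth embedded surface of revolution about the $z$ axis,
diffeomorphic to a sphere, and let $S=R\,\Sigma$. The potentials are
$p(\rho,z)$ and $\bA=A(\rho,z)\,e_\phi$. Mirror symmetry is not assumed. I set
$\beta=l=1$. To restore the units, the mass $m$, charge $e$, magnetic moment
$\mu$ and spin $s$ are multiplied by
\begin{equation}
\beta^2l^3,\qquad \beta l^2,\qquad \beta l^3,\qquad \beta^2l^4. \label{units}
\end{equation}
With $E=-\nabla p$, $B=\nabla\times\bA$ and $G=E\cdot B$ the field equations
are
\begin{equation}
\nabla\cdot D=2p\,\delta_S,\quad \nabla\times H=2\bA\,\delta_S,\qquad
D=E+GB,\quad H=B-GE. \label{eq}
\end{equation}
I use the norm $\|F\|=\|F\|_{L^2}+\|F\|_{C^{1/2}}$, where the H\"older norm
is taken on each side of the membrane separately. A \emph{state} is a weak
solution of (\ref{eq}) with $p,\bA\in L^6$ and
$\|\nabla p\|+\|\nabla\bA\|<\infty$, for which $L$ is also stationary with
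respect to $R$. Its fields and potentials are bounded.

Multiplying (\ref{eq}) by the potentials gives, as in~\cite{L},
\[
\int(E^2+G^2)\,dV=2\int_Sp^2\,dS,\qquad \int(B^2-G^2)\,dV=2\int_SA^2\,dS .
\]
Under a dilation by a factor $\sigma$ the Maxwell, Kaluza-Klein and surface
terms of (\ref{L}) scale as $\sigma$, $\sigma^{-1}$ and $\sigma^2$ (Derrick's
argument~\cite{Der}). Eliminating the surface term, one finds that on
solutions of (\ref{eq}) the equation for $R$ is
\begin{equation}
\int(B^2-E^2)\,dV=5\int G^2\,dV. \label{rad}
\end{equation}
The mass $m=-L$, the charge and the magnetic moment are
\begin{equation}
m=\frac1{8\pi}\int G^2dV,\quad e=\frac1{2\pi}\int_Sp\,dS,\quad
\mu=\frac1{4\pi}\int_S\rho A\,dS+\frac1{4\pi}\int GE_z\,dV. \label{obs}
\end{equation}

I understand the spin of~\cite{L} as the spin part of the canonical angular
momentum, $s=(4\pi)^{-1}\int D_\rho A\,dV$. The word is used only in this
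sense. Since $\partial_\phi e_\phi=-e_\rho$, the orbital part equals $-s$
rather than zero, so the total canonical angular momentum vanishes.

The integral $s$ converges. Indeed, $GE\in L^1\cap L^\infty$, and the surface
current has zero mean, so its field is $O(|x|^{-3})$. The
Calder\'on-Zygmund and Sobolev inequalities give $\nabla\bA\in L^{6/5}$ and
$\bA\in L^2$. Thus $DA$ and $pH$ are integrable, which also removes the
boundary terms at infinity in the next calculation.

Test the two equations (\ref{eq}) with $\rho A$ and $\rho p\,e_\phi$ and add
them. The surface terms cancel, and pointwise
\[
D\cdot\nabla(\rho A)+H\cdot\nabla\times(\rho p\,e_\phi)=2pH_z .
\]
Hence $\int E_\rho A\,dV=\int pB_z\,dV=\int GpE_z\,dV$. As
$B_\rho=-\partial_zA$, I obtain the exact formula
\begin{equation}
s=-\frac1{8\pi}\int G\,\partial_z(p^2+A^2)\,dV. \label{spin}
\end{equation}

Finally, fix a surface $S_0=R_0\Sigma$, put $R=\sigma R_0$, and write each
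potential as $\sigma u(x/\sigma)$. The new potentials obey (\ref{eq}) with
$\delta_S$ replaced by $\sigma\delta_{S_0}$. Equation (\ref{rad}) keeps its
form, and the integrals in (\ref{obs}) and (\ref{spin}) acquire powers of
$\sigma$. These coordinates are used from now on.

\section{Analytical solution}

\subsection{Basic functions method}

Consider two classes of functions $u\in L^6$ with $\nabla u\in L^2$: axially
symmetric scalars ($j=0$) and azimuthal vector fields ($j=1$). The scalar
product is $(u,y)=\int\nabla u\cdot\nabla y\,dV$, so that
$(\bA,\bA)=\int B^2dV$. Define a compact self-adjoint operator $T$ by
$(Tu,y)=2\int_{S_0}uy\,dS$. Its non-zero eigenvalues are $R_0/\lambda$, where
$\lambda$ runs over the \emph{thresholds}, the radii at which the linear part
of (\ref{eq}) has a solution.

Choose a simple threshold $\lambda_j$ in each class, with eigenfunction $u_j$.
Take $R_0=\lambda_0$ and normalize $(u_0,u_0)=(u_1,u_1)=M$. Put
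\[
\delta=\frac{\lambda_1}{\lambda_0}-1,\quad
G_0=-\nabla u_0\cdot(\nabla\times u_1),\quad N=\int G_0^2\,dV,\quad
\epsilon^2=\frac{M\delta}{N}.
\]
I make two assumptions.

(a) The numbers $1/M$, $1/N$, $\|\nabla u_j\|_{C^{1/2}}$ and
$\|\nabla u_j\|_{L^6}$ are at most $C_0$. So are the curvatures of $S_0$,
their first derivatives, and the inverse width of a tubular neighbourhood of
$S_0$.

(b) There is $K\ge1$ such that $|1-\sigma t|\ge1/K$ for all complex $\sigma$
with $|\sigma-1|\le|\delta|$ and all points $t$ of the spectrum of $T$, other
than the chosen eigenvalue in each class.

\begin{lemma}\label{red}
Let $\eta=K|\epsilon^2|$. If $\delta>0$ and $\eta$ is smaller than a constant
depending only on $C_0$, there is a state
\begin{equation}
p=\epsilon\,(au_0+v),\qquad \bA=\epsilon\,(bu_1+w),\qquad \sigma=1+\tau\delta
\label{ans}
\end{equation}
with $a,b=2^{-1/2}+O(\eta)$, $\tau=\frac12+O(\eta)$ and
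$\|\nabla v\|+\|\nabla w\|=O(\eta)$. Its mass is
\begin{equation}
m=\frac{M^2\delta^2}{32\pi N}\,(1+O(\eta)). \label{mass}
\end{equation}
The implied constants depend only on $C_0$.
\end{lemma}

\begin{proof}
By (a), $N\le CM$, so $\delta=O(\eta)$. Take $v\perp u_0$ and $w\perp u_1$,
and in this proof build $E$, $B$ and $G$ from the brackets in (\ref{ans}).
Equations (\ref{eq}) become
\begin{equation}
(1-\sigma T)(au_0+v)=\epsilon^2g_0,\qquad
(1-\sigma T)(bu_1+w)=\epsilon^2g_1, \label{op}
\end{equation}
where $(g_0,y)=\int GB\cdot\nabla y\,dV$ and
$(g_1,y)=\int GE\cdot(\nabla\times y)\,dV$. Both sources have the form
$\int F\cdot\nabla y\,dV$.

\emph{Linear estimate.} Projecting such a source off $u_j$ replaces $F$ by
$F-M^{-1}\nabla u_j\int F\cdot\nabla u_j\,dV$, whose norm is at most
$C\|F\|$. Let $y\perp u_j$ solve the projected linear equation. By (b),
$\|\nabla y\|_{L^2}\le K\|F\|_{L^2}$. Testing the equation with $\bar y$ then
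gives $\|y\|_{L^2(S_0)}\le CK\|F\|_{L^2}$.

The local Schauder estimate for transmission problems~\cite{Dong} bounds the
piecewise $C^{1,1/2}$ norm of a solution of
$-\Delta y=g\,\delta_{S_0}-\nabla\cdot F$ in a ball by the $L^2$ norm of $y$
and the $C^{1/2}$ norms of $g$ and $F$ in a larger ball. Here $g=2\sigma y$
is of lower order and is absorbed by interpolation. Use the Poincar\'e
inequality near $S_0$, and subtract a constant from $y$ away from $S_0$. For
concentric balls $\mathcal B$, $\mathcal B'$ of radii 1 and 3 this gives
\begin{equation}
\|\nabla y\|_{C^{1/2}(\mathcal B)}\le C\big(\|\nabla y\|_{L^2(\mathcal B')}
+\|y\|_{L^2(S_0\cap\mathcal B')}+\|F\|_{C^{1/2}(\mathcal B')}\big).
\label{sch}
\end{equation}
Altogether $\|\nabla y\|\le CK\|F\|$.

\emph{The remainders.} Let $a,b,\tau$ be complex and of modulus at most one.
On the ball $\|\nabla v\|+\|\nabla w\|\le1$ the maps $(v,w)\mapsto GB,\,GE$
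are bounded and Lipschitz in the norm $\|\cdot\|$, with constants depending
only on $C_0$. For the term without $v$ and $w$ this follows from the $L^6$
and H\"older bounds in (a). In every other term one takes the $L^2$ norm of a
factor containing $v$ or $w$. The projection of (\ref{op}) off $u_0,u_1$ is
therefore a contraction with constant $O(\eta)$. Its fixed point has norm
$O(\eta)$ and is holomorphic in $(a,b,\tau)$.

\emph{The amplitudes and the radius.} In an integral of a product of four
gradients, each term containing $v$ or $w$ is $O(\eta)$. For example, the
terms linear in $v$ are bounded by
$C\max_j\|\nabla u_j\|_{L^6}^3\|\nabla v\|_{L^2}$. The components of
(\ref{op}) along $u_0,u_1$ and equation (\ref{rad}) thus read
\begin{gather*}
M\delta\,\tau a=\epsilon^2\big(Nab^2+O(\eta)\big),\qquad
\frac{M\delta}{1+\delta}(1-\tau)\,b=\epsilon^2\big(Na^2b+O(\eta)\big),\\
M(b^2-a^2)+(w,w)-(v,v)=5\epsilon^2\big(Na^2b^2+O(\eta)\big).
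\end{gather*}
Divide the first two by $M\delta=\epsilon^2N$ and the third by $M$. Near
$a=b=2^{-1/2}$ they become
\begin{equation}
\tau=b^2+O(\eta),\qquad 1-\tau=a^2+O(\eta),\qquad b^2-a^2=O(\eta).
\label{fin}
\end{equation}
Without the error terms this is a non-degenerate linear system for
$a^2,b^2,\tau$, with all three equal to $1/2$. By Cauchy's estimate the
derivatives of the error terms are also $O(\eta)$. Hence (\ref{fin}) has a
unique nearby root, which is real and non-degenerate. Finally,
$8\pi m=\sigma^3\epsilon^4(Na^2b^2+O(\eta))$, which is (\ref{mass}).
\end{proof}

Two features of this proof will be needed. First, after the division the
equations for $(a,b,\tau,v,w)$ contain only $\epsilon^2$. This
\emph{normalized solution} therefore exists for $\delta\le0$ as well,
although (\ref{ans}) then gives no non-trivial real state.

Second, let $\Sigma$ be star-shaped, $r=r(\theta)$. A radial diffeomorphism,
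equal to the identity near the origin and near infinity, carries neighbouring
membranes to a fixed one. All operators then act in fixed spaces and are
analytic in the function $r(\theta)$. Simple eigenvalues, fixed points of
contractions and non-degenerate roots inherit this property. So the
normalized solution and the quantities $e/\epsilon$, $\mu/\epsilon$,
$s/\epsilon^4$ are continuous in the shape, in the $C^\infty$ topology, and
analytic along straight lines in the space of shapes.

\subsection{High multipoles}

Scale $\Sigma$ so that its meridian has length $\pi$. Let $t$ be the arc
length and $\rho(t)$ the distance from the axis. Define
\begin{equation}
\Gamma=\frac1\pi\int_0^\pi\Big(\frac1{\rho^2}-\frac1{\sin^2t}\Big)dt
=\frac1\pi\int_0^\pi\kappa_2(\kappa_2-\kappa_1)\,dt, \label{Gam}
\end{equation}
where $\kappa_1$ and $\kappa_2$ are the principal curvatures along the
meridian and the parallel. The two forms agree because
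$\kappa_2(\kappa_2-\kappa_1)=\rho^{-2}+(\rho'/\rho)'$ and $\rho'/\rho-\cot t$
vanishes at both poles. On a prolate spheroid $\kappa_2>\kappa_1>0$ away from
the poles, so $\Gamma>0$.

\begin{theorem}\label{tower}
If $\Gamma>0$, then for every sufficiently large integer $n$ the membrane has
a state with
\[
R_n=n+\frac12+O\Big(\frac1n\Big),\qquad
m_n=\frac{\pi^2\,\Gamma^2}{64\,n^2\log n}\,(1+o(1)).
\]
Its fields are $O((n\log n)^{-1/2})$ uniformly in space.
\end{theorem}

\begin{proof}
Put $\nu=n+\frac12$, $Y_0=P_n(\cos t)$ and $Y_1=-\nu^{-1}\,dY_0/dt$. I
identify a vector field $Ae_\phi$ with the complex function $Ae^{i\phi}$.

\emph{Thresholds.} Let $\Lambda_\pm$ be the positive exterior and interior
Dirichlet-to-Neumann operators of $\Sigma$. The thresholds of class $j$ are
the eigenvalues of $\Lambda=(\Lambda_++\Lambda_-)/2$ with azimuthal number
$j$. Each $\Lambda_\pm$ equals $\sqrt{-\Delta_\Sigma}$ plus a classical
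pseudodifferential operator of order zero whose principal symbol is linear in
the second fundamental form~\cite[Ch.~12, App.~C]{Tay}. This symbol has
opposite signs on the two sides. Therefore $\Lambda^2+\Delta_\Sigma$ has
order zero.

Identify $\Sigma$ with the unit sphere through $(t,\phi)$. Multiplication by
the smooth function $q=(\sin t/\rho)^{1/2}$ is unitary from $L^2(S^2)$ to
$L^2(\Sigma)$. In class $j$ it turns $-\Delta_\Sigma$ into $-\Delta_{S^2}$
plus a smooth potential independent of $j$, plus $j^2V$, where
$V=\rho^{-2}-\sin^{-2}t$ is smooth. Hence
\[
q^{-1}\Lambda^2q=-\Delta_{S^2}+W+j^2V,
\]
where $W$ is a self-adjoint classical operator of order zero, independent of
$j$.

This is a bounded perturbation of an operator with simple eigenvalues
$n(n+1)$, whose spacing is at least $2n$. So for large $n$ there is one simple
eigenvalue $\lambda_j^2$ near $n(n+1)$. Its shift is the expectation of
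$W+j^2V$ in the harmonic $Y_je^{ij\phi}$, up to $O(1/n)$. Its eigenfunction on
$\Sigma$ is $qY_je^{ij\phi}$, up to a relative error $O(1/n)$ in $L^2$.

These expectations converge. Any microlocal limit measure of the normalized
harmonics is a probability measure on the unit cosphere bundle, invariant
under the geodesic flow~\cite[Ch.~5]{Zw}. As $j$ is fixed, it is also
invariant under rotations about the axis and is carried by the covectors of
zero angular momentum. The flow and the rotations act transitively on that
set, so the measure is unique. It is the same for $j=0$ and $j=1$, and it is
uniform in $t$. Thus $\lambda_1^2-\lambda_0^2\to\Gamma$, and
\begin{equation}
\lambda_j=\nu+O(1/n),\qquad \delta=\frac{\Gamma+o(1)}{2\nu^2},\qquad K=O(n).
\label{thr}
\end{equation}
The last bound holds because all other thresholds of the same class are at
distance at least $1/2$ from $\lambda_j$.

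\emph{Eigenfunctions.} Take $M=4\pi\nu$. Let $d$ be the signed distance from
$S_0$, and let $\chi$ be a fixed cutoff with small support, equal to one near
zero. Set
\[
\tilde u_j=\chi(d/R_0)\,e^{-|d|}\,q\,Y_j\,e^{ij\phi}.
\]
Since $\int Y_j^2\sin t\,dt=\nu^{-1}(1+O(n^{-2}))$, one has
$\|\tilde u_j\|^2_{L^2(S_0)}=2\pi\nu+O(1/n)$. With the right sign of $u_j$
it follows that $\|u_j-\tilde u_j\|_{L^2(S_0)}=O(n^{-1/2})$.

The squared norm of the tangential gradient of $\tilde u_j$ on $S_0$ is also
$2\pi\nu+O(1/n)$, by the conjugation above. The metric near $S_0$ is the
product metric up to a relative error $O(|d|/n)$, and
$\int e^{-2|d|}\,{\rm d}d=1$. Hence $\|\nabla\tilde u_j\|_{L^2}^2=4\pi\nu+O(1)$.
Put $\sigma_j=\lambda_j/R_0=1+O(n^{-2})$. The eigenvalue equation for $u_j$
gives
\begin{equation}
\begin{split}
\|\nabla(u_j-\tilde u_j)\|_{L^2}^2={}&\|\nabla\tilde u_j\|_{L^2}^2
-2\sigma_j\|\tilde u_j\|^2_{L^2(S_0)}\\
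&+2\sigma_j\|u_j-\tilde u_j\|^2_{L^2(S_0)}=O(1).
\end{split}\label{app}
\end{equation}

For $n\sin t\ge1$ the asymptotic formula for Jacobi
polynomials~\cite[Thm.~8.21.13]{Sz} gives
\begin{equation}
Y_0+iY_1=\sqrt{\frac2{\pi\nu\sin t}}\,
\Big(e^{i(\nu t-\pi/4)}+O\Big(\frac1{n\sin t}\Big)\Big). \label{leg}
\end{equation}
Everywhere $|Y_0|\le1$, $|Y_1|\le Cn\sin t$ and
$Y_1'=n(n+1)Y_0/\nu-Y_1\cot t$. Therefore
\[
|\tilde u_j|+|\nabla\tilde u_j|\le Ce^{-|d|}(1+n\sin t)^{-1/2}.
\]
The volume element is comparable to $n^2\sin t\,dt\,d\phi\,{\rm d}d$, so
$\nabla\tilde u_j$ is bounded in $L^6$ uniformly in $n$. By (\ref{app}), the
right side of (\ref{sch}) with $y=u_j$ and $F=0$ is bounded uniformly in $n$
and in the ball. Thus $\|\nabla u_j\|_{C^{1/2}}\le C$. The difference
$\nabla(u_j-\tilde u_j)$ is then bounded in $L^2\cap L^\infty$, so
$\|\nabla u_j\|_{L^6}\le C$ too.

\emph{The non-linear term.} Let $\tilde G$ be formed from $\tilde u_0$ and
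$\tilde u_1$. The bounds just proved give $\|G_0-\tilde G\|_{L^2}=O(1)$. To
leading order $\tilde G$ is the Jacobian of the two potentials with respect
to $(d,R_0t)$, whose modulus is $e^{-2|d|}q^2(Y_0^2+Y_1^2)$. The neglected
terms have relative size $O((1+|d|)/(n\sin t))$. By (\ref{leg}),
\[
|\tilde G|=\frac{2e^{-2|d|}}{\pi\nu\rho(t)}
+O\Big(\frac{e^{-|d|}}{(n\sin t)^2}\Big)\qquad(n\sin t\ge1).
\]
The error term and the region $n\sin t\le1$ contribute $O(1)$ to the $L^2$
norm. The square of the main term integrates to
\[
\frac4\pi\int_{n\sin t\ge1}\frac{dt}{\rho}+O(1)=\frac8\pi\log n+O(1).
\]
Hence $N=(8/\pi)\log n+O(\sqrt{\log n})$, and (a) holds with $C_0$
independent of $n$.

With (\ref{thr}) I obtain $\delta>0$, $\epsilon^2=O(1/(n\log n))$ and
$\eta=O(1/\log n)$. Lemma~\ref{red} applies for large $n$, and (\ref{mass})
gives the stated mass.
\end{proof}

\subsection{Deformation of the sphere}

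To find the charges and spins I consider surfaces $r=1+h(\theta)$ close to
the unit sphere, at a fixed level $n\ge3$. On the sphere
$\lambda_0=\lambda_1=\nu$. The fields $\nabla u_0$ and $\nabla\times u_1$ are
proportional on each side of the sphere, so $N>0$. For small $h$ the numbers
$K$, $M$ and $1/N$ stay bounded, and Lemma~\ref{red} applies with
$\eta=O(|\delta|)$. Writing $u_1$ also for the azimuthal component, define
\[
\hat e=\int_{S_0}u_0\,dS,\qquad \hat\mu=\int_{S_0}\rho\,u_1\,dS,\qquad
\hat s=\int G_0\,\partial_z(u_0^2+u_1^2)\,dV .
\]
Equations (\ref{obs}) and (\ref{spin}) give, for either sign of $\delta$,
\begin{equation}
\frac e\epsilon=\frac{\hat e}{2\sqrt2\,\pi}+O(\delta),\quad
\frac\mu\epsilon=\frac{\hat\mu}{4\sqrt2\,\pi}+O(\delta),\quad
\frac s{\epsilon^4}=-\frac{\hat s}{32\pi}+O(\delta). \label{hat}
\end{equation}
On the sphere $\hat e=\hat\mu=\delta=\Gamma=0$. Also $\hat s=0$, because its
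integrand is odd in $z$.

\begin{lemma}\label{jac}
The derivatives of $\hat e$, $\hat\mu$, $\delta$, $\hat s$ at the sphere in
the direction $h=P_J(\cos\theta)$ are non-zero for $J=n$, $n+1$, $2n$, $4n+1$
respectively, and vanish for all larger $J$. The derivative of $\Gamma$ is
non-zero for every even $J\ge2$.
\end{lemma}

\begin{proof}
Overall scale factors do not matter, so I work on the unit sphere with
surface coupling $2\nu$. The eigenfunctions are $r^nZ$ inside and
$r^{-n-1}Z$ outside, with $Z=P_n$ for $j=0$ and $Z=P_n^1/\sqrt{n(n+1)}$ for
$j=1$. Let $[hZ]_k$ be the spherical harmonic component of $hZ$ of degree $k$.

For $k\ne n$ write the first-order change of the eigenfunction as
$\alpha_-r^k[hZ]_k$ inside and $\alpha_+r^{-k-1}[hZ]_k$ outside. Linearizing
the continuity and jump conditions on $r=1+h$ gives
\[
\alpha_+-\alpha_-=2\nu,\qquad
k\alpha_-+(k+1)\alpha_+-4\nu=2\nu(\alpha_-+n).
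\]
Hence
\begin{equation}
\alpha_\pm=\nu\Big(\frac1{k-n}\pm1\Big). \label{al}
\end{equation}
For $k=n$ the same conditions show that the threshold changes by
$-\nu[hZ]_n/Z$.

The quantities $\hat e$ and $\hat\mu$ are proportional to the exterior
coefficients with $k=0$ and $k=1$. For both of these $\alpha_+\ne0$, because
$n\ge3$. So the derivatives of $\hat e$, $\hat\mu$ and $\delta$ are non-zero
multiples of the integrals of $h$ over the sphere against
\[
P_n,\qquad P_n^1P_1^1,\qquad P_n^2-\frac{(P_n^1)^2}{n(n+1)},
\]
where $P_n^2$ means the square of $P_n$. These are polynomials in
$\cos\theta$ of exact degrees $n$, $n+1$ and $2n$, which proves the first
three claims.

Let $F=G_0\,\partial_z(u_0^2+u_1^2)$. The derivative of $\hat s$ consists of
volume terms, linear in the change of the eigenfunctions, and the surface
term $\int h\,(F_{\rm in}-F_{\rm out})\,d\omega$. Inside, $G_0$ and
$\partial_z(u_0^2+u_1^2)$ are homogeneous polynomials of degrees $2n-2$ and
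$2n-1$. Consequently $F$ has degree at most $4n-3$ in $\cos\theta$ inside,
while outside its degree is at most $4n+1$.

After integration by parts in $\theta$, the volume terms pair $[hZ]_k$ with
trigonometric polynomials of degree at most $3n-1$ inside and $3n+1$ outside.
Only $k\ge J-n$ occur. So all terms vanish for $J>4n+1$. For $J=4n+1$ only
the exterior terms survive, with $k=3n+1$, and they depend only on the
highest Fourier harmonic in $\theta$.

On highest harmonics $\cot\theta$ acts as $i$. For
$p\propto r^ae^{ib\theta}$ and $A\propto r^{a'}e^{ib'\theta}$ one then has
\[
G=i\,[\,b(a'+1)-a(b'+1)\,]\,\frac{pA}{r^2},\qquad
\partial_zp=(a-b)\,\frac{e^{i\theta}}{2r}\,p .
\]
The unperturbed functions have $(a,b)=(-n-1,n)$. Integration by parts with
the weight $\sin\theta$ replaces a derivative $\partial_\theta$ on the
perturbation by $-i(k+1)$. The perturbation thus enters with $a=b=-k-1$. By
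(\ref{al}) it equals $(n+1)\,h\,r^{-2n-1}$ times the unperturbed function
under the integral.

The square bracket equals $2n+1$ without perturbation, $(k+1)(2n+1)$ when $p$
is perturbed, and $-k(2n+1)$ when $A$ is perturbed. The number $a-b$ equals
$-2(2n+1)$ for the square of an eigenfunction and $-(2n+1)$ for its product
with the perturbation. The highest harmonic of $u_0^2+u_1^2$ is $1/(n+1)$
times that of $u_0^2$.

It follows that $F_{\rm out}$ has exact degree $4n+1$, and that each of its
two factors has the relative variation $(n+1)\,h\,r^{-2n-1}$. Since
$F_{\rm out}\propto r^{-4n-7}$, the derivative of $\hat s$ is
\[
\Big(2(n+1)\int_1^\infty r^{-6n-6}\,dr-1\Big)\int_{r=1}hF_{\rm out}\,d\omega
=-\frac{4n+3}{6n+5}\int_{r=1}hF_{\rm out}\,d\omega\ne0 .
\]

Finally, $\kappa_2-\kappa_1=h''-h'\cot\theta$ to first order. For even $J$ one
has $P_J(\cos\theta)=\sum c_k\cos k\theta$, with $c_k>0$ and $k$ running over
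the even numbers from $0$ to $J$. By (\ref{Gam}) the derivative of $\Gamma$
is $\sum kc_k>0$.
\end{proof}

As a check, take $h=P_2(\cos\theta)$. The derivatives of $\delta$ and
$\Gamma$ are $3/((2n-1)(2n+3))$ and $3/2$, in agreement with (\ref{thr}).

\subsection{Charges and spins}

\begin{theorem}\label{generic}
Among smooth star-shaped surfaces of revolution with $\Gamma>0$ there is a
residual set, in the $C^\infty$ topology, on which all but finitely many
states of Theorem~\ref{tower} have $e\ne0$, $\mu\ne0$ and $s\ne0$.
\end{theorem}

\begin{proof}
Given a shape $r_*(\theta)$, take a small convex neighbourhood $\mathcal W$
of the segment joining it to $r=1$. Consider the bounds $|\delta|\le Cn^{-2}$,
$K\le Cn$, $N\ge c\log n$ and (a) from the proof of Theorem~\ref{tower}. They
do not use the sign of $\Gamma$, and their constants involve only finitely
many derivatives of the shape. So they hold uniformly on $\mathcal W$ for
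$n\ge n_0$. For each such $n$, after increasing $n_0$ if necessary,
$e/\epsilon$, $\mu/\epsilon$ and $s/\epsilon^4$ are defined and continuous on
all of $\mathcal W$ and analytic along lines.

None of them vanishes identically. By Lemma~\ref{jac} the differentials of
$\hat e,\hat\mu,\delta,\hat s$ at the sphere are independent. Hence there is
a direction in which $\delta$ is stationary and $\hat e$ is not. By
(\ref{hat}), $e/\epsilon\ne0$ at small non-zero distances in this direction.
The same argument applies to $\mu$ and $s$.

As $\mathcal W$ is convex, analyticity along lines shows that the three zero
sets have empty interior. They are also closed in $\mathcal W$. Countably
many sets $\mathcal W$ cover all shapes, so the exceptional shapes lie in a
countable union of nowhere dense sets.
\end{proof}

\begin{theorem}\label{fit}
Let $(m_i,e_i,\mu_i,s_i)$, $i=1,\dots,I$, be arbitrary real numbers with
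$m_i>0$. There are constants $\beta,l>0$ and a strictly convex analytic
surface of revolution with $\Gamma>0$, arbitrarily close in shape to a
sphere, which has $I$ states with exactly these masses, charges, magnetic
moments and spins.
\end{theorem}

\begin{proof}
Take the levels $n_i=3\cdot5^{i-1}$. Let $h$ be a linear combination of the
$P_J$ with $J=n_i,\ n_i+1,\ 2n_i,\ 4n_i+1$ for all $i$, and $J=4n_I+2$. These
degrees increase strictly. By Lemma~\ref{jac} the Jacobian of
$(\hat e_i,\hat\mu_i,\delta_i,\hat s_i)_{i\le I}$ and $\Gamma$ with respect
to the coefficients of $h$ is triangular, with non-zero diagonal. These
quantities are therefore local coordinates near $h=0$.

For small $\zeta>0$ put
\begin{gather*}
\delta_i=\zeta^5x_i,\quad \hat e_i=\zeta^3y_i,\quad \hat\mu_i=\zeta^4y_i',\quad
\hat s_i=\zeta y_i'',\quad \Gamma=\zeta,\\
l=\zeta^{-1},\qquad \beta=\zeta^{-7/2},
\end{gather*}
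with $x_i>0$. Lemma~\ref{red} gives a state at each level $n_i$, depending
continuously on $(x,y,y',y'')$. The unit factors (\ref{units}) are
$\zeta^{-10}$, $\zeta^{-11/2}$, $\zeta^{-13/2}$ and $\zeta^{-11}$. The errors
$O(\delta_i)=O(\zeta^5)$ in (\ref{hat}) are small compared with $\zeta^3$,
$\zeta^4$ and $\zeta$.

By (\ref{mass}) and (\ref{hat}), as $\zeta\to0$ the observables of the $i$-th
state converge, uniformly on compact sets, to non-zero constant multiples of
\[
x_i^2,\qquad x_i^{1/2}y_i,\qquad x_i^{1/2}y_i',\qquad x_i^2y_i''.
\]
The constant for the mass is positive, so the limit map is a homeomorphism
onto the set $\{m_i>0\}$. Its Brouwer degree on a small ball around the
preimage of the prescribed values is $\pm1$. The exact map therefore takes
these values for all small $\zeta$. Since $h=O(\zeta)$ in a
finite-dimensional space of polynomials, the surface is analytic and strictly
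convex.
\end{proof}

\section{Conclusions}

I have proved that the Lagrangian (\ref{L}) has exact stationary states with
finite observables and with the size of the membrane fixed by its equation of
motion. There are infinitely many of them on every closed membrane with
$\Gamma>0$. Their fields are small compared with $\beta$, so they avoid the
hyperbolic regions met in~\cite{L}. Table~1 compares the results.

\begin{center}
\begin{tabular}{|c|c|c|}
\hline
 & Ref.~\cite{L} & This paper \\ \hline
Membrane & disk & smooth and closed, $\Gamma>0$ \\
States & three, numerical & infinitely many, proved \\
$R$ & 6.0, 9.1, 12.1 & $n+\frac12+O(1/n)$ \\
$m$ & 1.6, 1.2, 1.1 & $\sim\pi^2\Gamma^2/(64\,n^2\log n)$ \\
$2s/e^2$ & 1.4, 1.5, 1.5 & any value, by choice of shape \\ \hline
\end{tabular}

\medskip
{\bf Table 1}
\end{center}

By Theorem~\ref{fit}, a single membrane can carry three states with the
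masses, charges and magnetic moments of the three charged leptons and with
$s=\hbar/2$. This is a fit and not a prediction: the membranes in the proof
are large and have large higher multipole moments. The theorem shows that the
fine structure constant and the Land\'e coefficient computed in~\cite{L}
reflect the choice of the disk, and do not follow from the interaction.

Three questions are left open. The proofs do not apply to the disk, where the
jump of the surface density at the rim makes the fields of the linear problem
unbounded; the numerical states of~\cite{L} are neither confirmed nor
excluded. The Lagrangian is made stationary with respect to the size of the
membrane, not its shape. The stability of the states has not been studied.

\begin{thebibliography}{99}
\bibitem{BI} M.~Born and L.~Infeld, Proc. Roy. Soc. A {\bf144} (1934) 425.
\bibitem{Ker} R.~Kerner, \emph{Non-linear electrodynamics derived from the
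Kaluza-Klein theory}, arXiv:2303.10603 (first published in the proceedings
of the 1987 Varna Summer School).
\bibitem{ABDF} A.~Azzollini, V.~Benci, T.~D'Aprile and D.~Fortunato,
\emph{Existence of static solutions of the semilinear Maxwell equations},
Ricerche Mat. {\bf55} (2006) 283.
\bibitem{L} E.~P.~Likhtman, \emph{Simple classical model of spin membrane
particle}, arXiv:hep-th/0210130.
\bibitem{L2} E.~P.~Likhtman, \emph{Quantum-electrodynamic model of the
finite-size electron and calculation of the fine-structure constant},
arXiv:hep-th/0611052.
\bibitem{BKR} L.~Bauer, H.~B.~Keller and E.~L.~Reiss, \emph{Multiple
eigenvalues lead to secondary bifurcation}, SIAM Review {\bf17} (1975) 101.
\bibitem{Der} G.~H.~Derrick, J. Math. Phys. {\bf5} (1964) 1252.
\bibitem{Dong} H.~Dong, Arch. Ration. Mech. Anal. {\bf205} (2012) 119;
\emph{A simple proof of regularity for $C^{1,\alpha}$ interface transmission
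problems}, arXiv:2004.09365.
\bibitem{Tay} M.~E.~Taylor, \emph{Partial Differential Equations II},
Springer, 1996.
\bibitem{Zw} M.~Zworski, \emph{Semiclassical Analysis}, AMS, 2012.
\bibitem{Sz} G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., AMS, 1975.
\end{thebibliography}

\end{document}
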